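\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Lg}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\ax}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\A}{\mathcal A}
\newcommand{\Nb}{\mathcal N}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\coin}{\operatorname{coin}}
\newcommand{\rk}{\operatorname{rk}}

\title{Admissibility and unification in non-normal modal logics:
Small substitutions and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which logics of the classical cube have a decidable admissibility
problem, and which have a decidable unification problem. For \Lg E, the
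monotonic logic \Lg M, and all their extensions by \ax N, \ax P, \ax D and
\ax T, both problems are \textsf{PSPACE}-complete in the presence of parameters.
The upper bound comes from rebuilding an arbitrary substitution out of
polynomially many bi-neighbourhood pairs. For \Lg{EC} and \Lg{ECN} the two
problems come apart: unification is decidable even with parameters, while
admissibility is undecidable even without them. Together with the recent
undecidability of unification in \Lg K, this classifies the cube. Admissibility
is decidable exactly when \ax C is absent, and unification exactly when at least
one of \ax M and \ax C is absent.
\end{abstract}

\section{Introduction}

Non-normal modal logics give up some of the principles of \Lg K. The weakest
one, \Lg E, only allows equivalent formulas to be exchanged under $\Box$. Adding
any combination of monotonicity \ax M, agglomeration \ax C and necessitation
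\ax N gives the eight systems of the \emph{classical cube}, with \Lg K at the
top~\cite{Chellas}. These systems are used for reasoning about knowledge,
obligation and the powers of players in games, and all of them are
decidable~\cite{Vardi,DLOP}.

In this work we consider two further decision problems. The \emph{unification
problem} asks whether some substitution makes a given formula provable. The
\emph{admissibility problem} asks whether the theorems of the logic are closed
under a given rule. Both quantify over all substitutions, so a decision
procedure for the logic does not solve them~\cite{Chagrov}.

For normal logics these problems have been studied at length. Admissibility is
decidable in \Lg{K4}, \Lg{S4} and \Lg{GL}~\cite{Rybakov,Ghilardi}, and is in
fact \textsf{coNEXP}-complete~\cite{Jer07}. Without transitivity, unification is
known to be decidable for some logics of deterministic frames~\cite{BT,vanGool}.
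Wolter and Zakharyaschev~\cite{WZ} proved it undecidable for \Lg K with the
universal modality, and Je\v r\'abek~\cite{Jer15} showed that the methods of the
transitive case fail for \Lg K. In a recent preprint, Pawlowski~\cite{Paw}
proves that unification in \Lg K itself is undecidable. At the bottom of the
cube, unification in \Lg E is Boolean unification with a free function symbol.
Boolean unification with free function symbols is decidable~\cite{BJS} and
\textsf{PSPACE}-complete~\cite{Baader}.

The border of decidability therefore runs through the cube. To our knowledge it
has not been located, and in particular neither problem has been settled for
\Lg M. We obtain the following picture.

\begin{center}
\begin{tabular}{lll}
\hline
Logics & Unification & Admissibility\\
\hline
\Lg E, \Lg{EN}, \Lg M, \Lg{MN} & \textsf{PSPACE}-complete & \textsf{PSPACE}-complete\\
\Lg{EC}, \Lg{ECN} & decidable & undecidable\\
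\Lg{MC}, \Lg K & undecidable & undecidable\\
\hline
\end{tabular}
\end{center}

\noindent
The first row also covers all extensions by \ax P, \ax D and \ax T. The
decidability results allow parameters, the \textsf{PSPACE} lower bound uses
them, and the undecidability results do not need them. Our main contributions
are the upper bound for the monotonic logics and the undecidability in the
second row. The last row is Pawlowski's theorem and an easy consequence of it.
The first two rows do not depend on it.

Our starting point is the countermodel construction of Dalmonte, Lellmann,
Olivetti and Pimentel~\cite{DLOP}, which is based on the bi-neighbourhood
semantics of~\cite{DON}. A failed proof in their hypersequent calculi does not
determine the truth set of a formula $A$. It only gives the components where $A$
is known to hold and those where it is known to fail. Their key observation is
that this pair of sets can stand in for the truth set. Moreover, without \ax C
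each new component is called for by boundedly many formulas, so polynomially
many components suffice.

We apply both ideas to substitutions. We view a substitution as a process which
reads the values of boxed formulas one after another. At each moment it has a
pair for $A$, made of the worlds where it has already found $A$ true and those
where it has already found $A$ false. We show that in a monotonic logic without
\ax C the process can be reorganised so that it applies $\Box$ only to
polynomially many such approximations. For \Lg{EC} we show the opposite: the
order in which the approximations become exact can encode the run of a counter
machine.

Section~\ref{sec:logics} fixes the logics and the problems, and
Section~\ref{sec:sem} the semantic tools. Section~\ref{sec:small} constructs
small substitutions, from which Section~\ref{sec:compl} derives the complexity
bounds. Section~\ref{sec:C} treats the logics with \ax C, and
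Section~\ref{sec:disc} concludes.

\section{Non-normal modal logics and their admissible rules}\label{sec:logics}

Formulas are built from \emph{atoms} with the Boolean connectives and $\Box$,
and $\Diamond A$ abbreviates $\neg\Box\neg A$. The atoms are divided into
infinitely many \emph{variables} and infinitely many \emph{parameters}.

\begin{definition}
The logic \Lg E is classical propositional logic with the rule \ax{RE}: from
$A\leftrightarrow B$ infer $\Box A\leftrightarrow\Box B$. Its extensions are
named after the schemata they add from the following list.
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
\ax M & \Box(A\land B)\to\Box A & \ax C & \Box A\land\Box B\to\Box(A\land B) & \ax N & \Box\top\\
\ax P & \neg\Box\bot & \ax D & \neg(\Box A\land\Box\neg A) & \ax T & \Box A\to A
\end{array}
\]
A \emph{\ax C-free logic} is an extension of \Lg E by a subset of
$\{\ax M,\ax N,\ax P,\ax D,\ax T\}$. It is \emph{monotonic} if the subset
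contains \ax M.
\end{definition}

Note that \ax T yields \ax D and \ax P, and that \ax D yields \ax P in the
presence of \ax M or \ax N. When we say that a logic \emph{has} an axiom, these
consequences are included. Monotonic logics are closed under the rule: from
$A\to B$ infer $\Box A\to\Box B$. The logic \Lg{MCN} is \Lg K.

\begin{definition}
A \emph{substitution} $\sigma$ replaces variables by formulas and leaves
parameters unchanged. It \emph{unifies} $A$ in \Lg L if $\vdash_{\Lg L}\sigma A$.
A \emph{rule} $\Gamma/\Delta$ is a pair of finite sets of formulas. A
substitution \emph{refutes} the rule if it unifies every member of $\Gamma$ and
no member of $\Delta$. The rule is \emph{admissible} if no substitution refutes
it.
\end{definition}

Thus $A$ is unifiable iff $A/\bot$ is not admissible. A rule with variables
$x_1,\dots,x_k$, where $k\ge1$, is \emph{flat} if its formulas are Boolean
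combinations of parameters, the $x_i$ and the $\Box x_i$. Any rule can be made
flat in polynomial time without affecting admissibility: working from the inside
out, replace $\Box B$ by $\Box x$ for a fresh $x$, and add the premiss
$x\leftrightarrow B$.

\begin{example}\label{ex:hidden}
The rule $x\to\neg\Box x\,/\,\neg x$ is refuted in \Lg M by
$x\mapsto q\land\neg\Box q$, and in \Lg{EC} by
$x\mapsto\neg q\land\Box q\land\neg\Box\bot$. Both substitutions use a formula
$\Box q$, which the rule does not mention, to learn in advance that $\Box x$ is
false. The difficulty is to bound the number of such auxiliary boxes.
\end{example}

\section{Semantics}\label{sec:sem}

Let \Lg L be one of our logics and $At$ a finite set of atoms. We write $\A$ for
the Boolean algebra of formulas over $At$ modulo provable equivalence, so that
$A\le B$ means $\vdash_{\Lg L}A\to B$. The formulas of modal depth at most $d$
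form a finite subalgebra $\A_d$, and we set $\A_{-1}=\emptyset$. The
\emph{depth} $\dep(A)$ is the least $d$ with $A\in\A_d$. A \emph{world} is an
ultrafilter $u$ of $\A$, and we write $u\Vdash A$ for $A\in u$. The next lemma
is a form of the standard one-step completeness of these logics
(cf.~\cite{SP}).

\begin{lemma}\label{lem:world}
Let $\Nb\subseteq\A$ satisfy the condition for each axiom that \Lg L has:
(\ax M)~$\Nb$ is upward closed; (\ax C)~$\Nb$ is closed under binary
conjunction; (\ax N)~$\top\in\Nb$; (\ax P)~$\bot\notin\Nb$; (\ax D)~$\Nb$
contains no pair $A,\neg A$. Then every valuation of $At$ extends to a world $u$
such that
\[
u\Vdash\Box A\quad\text{iff}\quad A\in\Nb\text{ and, in case \Lg L has \ax T, }u\Vdash A.
\]
If two such sets have the same elements in $\A_{d-1}$, then the two worlds
obtained from the same valuation agree on $\A_d$.
\end{lemma}

\begin{proof}
The displayed clause and the Boolean clauses define truth at $u$ by recursion on
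formulas. The conditions make all axioms true, and modus ponens preserves truth.
If $A\leftrightarrow B$ is both provable and true, then
$\Box A\leftrightarrow\Box B$ is true. So all theorems are true, by induction on
derivations, and $u$ is a world. The last claim follows by induction on formulas
of modal depth at most $d$.
\end{proof}

\begin{definition}[Towers and histories]
A \emph{tower} is a sequence $B_1,\dots,B_n$ in $\A$ where each $B_t$ is given
as a Boolean combination of atoms and $\Box B_1,\dots,\Box B_{t-1}$. A
\emph{history} of length $t\le n$ is a conjunction $h\neq\bot$ of one literal
for each atom in $At$ and one of $\Box B_s$, $\neg\Box B_s$ for each $s\le t$.
It is \emph{complete} if $t=n$. We write $h|s$ for the prefix of $h$ of length
$\min(s,t)$.
\end{definition}

A history $h$ of length $t$ \emph{decides} each $B_s$ with $s\le t+1$, that is,
$h\le B_s$ or $h\le\neg B_s$. Any finitely many formulas occur in a tower: list
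them and the arguments of their boxed subformulas by increasing length, and
delete every entry equivalent to an earlier one.

\begin{lemma}\label{lem:hist}
Let \Lg L be \ax C-free. Take a tower, a valuation of $At$, and truth values
$b_1,\dots,b_t$ for $\Box B_1,\dots,\Box B_t$. Let $a_1,\dots,a_t$ be the
resulting values of $B_1,\dots,B_t$. These data describe a history iff, for all
$r,s\le t$, condition (\ax E) and the conditions for the axioms that \Lg L has
are satisfied:
\begin{itemize}
\item[(\ax E)] if $B_r=B_s$, then $b_r=b_s$;
\item[(\ax M)] if $B_r\le B_s$, then $b_r\le b_s$;
\item[(\ax N)] if $B_s=\top$, then $b_s=1$;
\item[(\ax P)] if $B_s=\bot$, then $b_s=0$;
\item[(\ax D)] if $B_r=\neg B_s$, or \Lg L is monotonic and
$B_r\land B_s=\bot$, then $b_r=0$ or $b_s=0$;
\item[(\ax T)] $b_s\le a_s$.
\end{itemize}
\end{lemma}

\begin{proof}
The conditions are necessary by \ax{RE} and the axioms. Conversely, let $\Nb$ be
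$\{B_s\mid b_s=1\}$, with $\top$ added if \Lg L has \ax N, and closed upwards if
it has \ax M. Then $\Nb$ meets the hypotheses of Lemma~\ref{lem:world}, and
$B_s\in\Nb$ iff $b_s=1$. By induction on $s$, the resulting world gives $B_s$
the value $a_s$ and $\Box B_s$ the value $b_s$.
\end{proof}

Observe that the hypothesis of each condition depends only on which pairs of
truth values $(B_r,B_s)$ can take.

\section{Small substitutions}\label{sec:small}

In this section \Lg L is \ax C-free, and a finite list $\bar c$ of parameters is
fixed.

\begin{definition}
The \emph{pattern} of a tuple $A_1,\dots,A_k$ at a world is the list of the
truth values of $\bar c$, of the $A_i$ and of the $\Box A_i$. Two tuples are
\emph{similar} if they have the same set of patterns.
\end{definition}

Similar tuples, substituted for $x_1,\dots,x_k$, refute the same flat rules with
parameters $\bar c$. We show that every tuple is similar to one occurring in a
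short tower. The new tuple may contain any number of fresh variables. Fix
$A_1,\dots,A_k$, and let $At$ contain their atoms and $\bar c$.

\subsection*{Non-monotonic logics}

Here it is enough to replace auxiliary boxes by variables, as is usual in
unification with free function symbols~\cite{BJS}.

\begin{proposition}\label{prop:nonmon}
If \Lg L is not monotonic, then $A_1,\dots,A_k$ is similar to a tuple occurring
in a tower of length at most $2k+2$.
\end{proposition}

\begin{proof}
Let $\mathcal S\subseteq\A$ consist of $\top$, $\bot$, the $A_i$ and the
$\neg A_i$. Take a fresh variable $z_B$ for each $B\in\A\setminus\mathcal S$.
Define a translation $*$ on formulas over $At$ which fixes atoms and commutes
with Boolean connectives. If $B\in\mathcal S$, let $(\Box B)^*=\Box B^*$.
Otherwise let $(\Box B)^*$ be $z_B$, conjoined with $\neg z_{\neg B}$ if \Lg L
has \ax D, and with $B^*$ if it has \ax T.

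The translations of the axioms are provable. Equivalent formulas fall under the
same clause and have the same variable, so applications of \ax{RE} are
preserved. Hence $\vdash A$ implies $\vdash A^*$. The converse also holds, since
$z_B\mapsto\Box B$ takes $A^*$ to a formula equivalent to $A$. As
$(\Box A_i)^*=\Box A_i^*$, the tuple of the $A_i^*$ is similar to the given one.
The $A_i^*$ and the arguments of their boxed subformulas all have the form $B^*$
with $B\in\mathcal S$, so they fall into at most $2k+2$ equivalence classes.
\end{proof}

\subsection*{Monotonic logics}

Now let \Lg L be monotonic. The previous translation would destroy the
substitution of Example~\ref{ex:hidden}, so we proceed differently. Fix a tower
$B_1,\dots,B_n$ over $At$ containing the $A_i$, where $n$ may be arbitrarily
large. Each world will simulate a history of this tower, while reading only a
few boxes of its own.

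We regard $A_1,\dots,A_k$ (\emph{positive}) and $\neg A_1,\dots,\neg A_k$
(\emph{negative}) as $2k$ distinct \emph{signed formulas}. For a signed formula
$\lambda$, let $\bigcirc_\lambda$ be $\Box$ if $\lambda$ is positive and
$\Diamond$ if it is negative.

\begin{definition}[Commitments]
A history $h$ of length at least $s$ \emph{commits to $\lambda$ at position $s$}
in each of the following cases:
\begin{itemize}
\item[(a)] $\lambda$ is positive, $B_s\le\lambda$ and $h\le\Box B_s$;
\item[(b)] $\lambda$ is negative, $\neg B_s\le\lambda$, $h\le\neg\Box B_s$ and,
in case \Lg L has \ax T, $h\le B_s$;
\item[(c)] $\lambda$ is negative, \Lg L has \ax D, $B_s\le\lambda$ and
$h\le\Box B_s$.
\end{itemize}
The \emph{reason} for the commitment is $B_s$ in cases (a) and (c), and
$\neg B_s$ in case (b).
\end{definition}

The reason $G$ is decided by all histories of length $s-1$, and it satisfies
$G\le\lambda$ and $h\le\bigcirc_\lambda G$. In particular no history commits to
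both $A_i$ and $\neg A_i$.

Call a position \emph{critical} if it is $1$, or if for some $i$ and some signed
formula $\lambda$ it is the least $t$ with $A_i\le B_t\le\lambda$. Cutting
$1,\dots,n$ just before each critical position gives $\ell\le2k^2+1$
\emph{segments}. Let $e_p$ be the last position of the $p$-th segment, and let
$e_0=0$. Put
\[
R=(k+1)\bigl((2k\ell)^2+1\bigr).
\]
The \emph{stages} are the pairs $(p,r)$ with $1\le p\le\ell$ and $0\le r\le R$,
in lexicographic order, followed by $(\ell+1,0)$.

Add to $At$ enough fresh variables to map their valuations onto the set of
complete histories. Each world $u$ over the enlarged set of atoms thereby has a
complete history as its \emph{target}. Histories still refer to the original
tower over $At$.

\begin{definition}[Simulation]\label{def:sim}
By recursion on stages, we define a history $h_{p,r}(u)$ for each world $u$, and
a formula $[\lambda]_{p,r}$ for each signed formula $\lambda$, such that
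\[
u\Vdash[\lambda]_{p,r}\quad\text{iff}\quad h_{p,r}(u)\le\lambda .
\]
We say that $u$ \emph{certifies} $\lambda$ at $(p,r)$ if
$u\Vdash\bigcirc_\lambda[\lambda]_{p,r}$. It certifies a history at $(p,r)$ if
it certifies there every $\lambda$ to which the history commits.
\begin{enumerate}
\item $h_{1,0}(u)$ is the history of length $0$ given by the values of $At$
at~$u$.
\item Let $r<R$. If $h_{p,r}(u)$ is a prefix of the target of $u$, then
$h_{p,r+1}(u)$ is the longest prefix of the target, of length at most $e_p$,
that $u$ certifies at $(p,r)$. Otherwise $h_{p,r+1}(u)=h_{p,r}(u)$.
\item $h_{p+1,0}(u)$ is the first history of length $e_p$, in some fixed order,
that extends $h_{p,R}(u)$ and that $u$ certifies at $(p,R)$.
\end{enumerate}
\end{definition}

The history $h_{p,r}(u)$ depends only on the values at $u$ of the atoms and of
the formulas $\bigcirc_\lambda[\lambda]$ of earlier stages. So $[\lambda]_{p,r}$
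can be taken to be a Boolean combination of these. By induction on stages,
histories only grow and $u$ certifies $h_{p,r}(u)$ at $(p,r)$. Indeed, as
histories grow the formulas $[\lambda]_{p,r}$ increase, so by monotonicity
whatever is certified at one stage remains certified later.

The pair $([A_i]_{p,r},[\neg A_i]_{p,r})$ is the counterpart of the
bi-neighbourhood pair $(\Sigma^+,\Sigma^-)$ which~\cite{DLOP} reads off a
saturated hypersequent. It bounds the final version of $A_i$ from below and from
above. We first check that the simulation never gets stuck.

\begin{lemma}\label{lem:total}
The history required in item 3 of Definition~\ref{def:sim} exists.
\end{lemma}

\begin{proof}
We omit the stage $(p,R)$. Let $t$ lie in segment $p$, and let $h$ be a history
of length $t-1$ certified by $u$. It suffices to show that one of
$h^+=h\land\Box B_t$ and $h^-=h\land\neg\Box B_t$ is a certified history. Note
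that if $h^+$ commits to $\lambda$ at $t$, then $B_t\le\lambda$, and
$u\Vdash\Box[\lambda]$ is enough to certify $\lambda$. For negative $\lambda$
this is because \Lg L then has \ax D.

(i) Suppose $h^-=\bot$, so that $h^+$ is a history, and let $h^+$ commit to
$\lambda$ at $t$. By Lemma~\ref{lem:hist}, either $B_s\le B_t$ and
$h\le\Box B_s$ for some $s<t$, or \Lg L has \ax N and $B_t=\top$. In the first
case $h$ already commits to $\lambda$ at $s$. In the second, $[\lambda]=\top$
and $u\Vdash\Box[\lambda]$.

(ii) Suppose $h^+=\bot$, so that $h^-$ is a history, and let $h^-$ commit to
$\lambda$ at $t$. Then $\neg B_t\le\lambda$. If \Lg L has \ax T then $h\le B_t$,
so $h^+$ does not violate (\ax T). By Lemma~\ref{lem:hist}, three possibilities
remain.
\begin{itemize}
\item $B_t\le B_s$ and $h\le\neg\Box B_s$ for some $s<t$. Then $h$ already
commits to $\lambda$ at $s$, by (b).
\item \Lg L has \ax D, and $B_s\le\neg B_t$ and $h\le\Box B_s$ for some $s<t$.
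Then $h$ already commits to $\lambda$ at $s$, by (c).
\item \Lg L has \ax P and $B_t=\bot$. Then $[\lambda]=\top$ and
$u\Vdash\Diamond[\lambda]$.
\end{itemize}

(iii) Suppose that both are histories and that $h^-$ is not certified. Then
$A_i\le B_t$ and $u\Vdash\Box\neg[\neg A_i]$ for some $i$. Let $h^+$ commit to
$\lambda$ at $t$, so that $A_i\le B_t\le\lambda$. The least $t'$ with
$A_i\le B_{t'}\le\lambda$ is critical and at most $t$, whence
$t'\le e_{p-1}+1$. So for \emph{every} world $v$ the history $h_{p,R}(v)$
decides $B_{t'}$, and therefore lies below $\neg A_i$ or below $\lambda$. This
means that $\neg[\neg A_i]\le[\lambda]$. By monotonicity
$u\Vdash\Box[\lambda]$. Thus $h^+$ is certified.
\end{proof}

Write $h(u)=h_{\ell+1,0}(u)$ and $\hat A_i=[A_i]_{\ell+1,0}$. Since $h(u)$ is
complete, it determines a pattern of $A_1,\dots,A_k$, and
$[\neg A_i]_{\ell+1,0}=\neg\hat A_i$.

\begin{lemma}\label{lem:truth}
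The pattern of $\hat A_1,\dots,\hat A_k$ at $u$ is the one determined by $h(u)$.
\end{lemma}

\begin{proof}
For $\bar c$ and the $\hat A_i$ this holds by definition. Let $A_i=B_s$. If
$h(u)\le\Box A_i$, then $h(u)$ commits to $A_i$ at $s$, so
$u\Vdash\Box\hat A_i$. Suppose $h(u)\le\neg\Box A_i$. Either $h(u)$ commits to
$\neg A_i$ at $s$, and then $u\Vdash\Diamond\neg\hat A_i$, or \Lg L has \ax T
and $h(u)\le\neg A_i$, and then $u\Vdash\neg\hat A_i$. In both cases
$u\nVdash\Box\hat A_i$.
\end{proof}

It remains to show that no pattern is lost. As in the saturation of a
hypersequent, we need witnesses only for pairs of formulas. Here, however, each
witness has to be available at an earlier stage than the certificates that rely
on it.

A \emph{demand} is a tuple $(p,\lambda,p',\lambda')$ of two segments and two
signed formulas. A history $g$ \emph{meets} it if $g|e_p\le\lambda$ and
$g|e_{p'}\le\lambda'$. Let $\rk(t)$ be the number of demands met by some history
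of length less than $t$. Put $\rho(t)=(k+1)(\rk(t)+1)$, and note that
$\rho(t)\le R$.

\begin{lemma}\label{lem:onto}
For every history $g$ of length $t$ there is a world $u$ such that
$h_{p,\rho(t)}(u)$ extends $g|e_p$ for all $p\le\ell$.
\end{lemma}

\begin{proof}
By induction on $t$. Put $r=(k+1)\rk(t)$. Let $\lambda_1,\dots,\lambda_m$, with
$m\le k$, be the signed formulas to which $g$ commits, ordered by the first
positions $s_1\le\dots\le s_m$ at which it does so. Let $G_j$ be the reason for
$\lambda_j$ at $s_j$, let $p_j$ be the segment of $s_j$, and put
$C_j=[\lambda_j]_{p_j,r+j}$. We claim that for all $i,j\le m$,
\begin{equation}\label{eq:pair}
G_i\land G_j\ne\bot\quad\text{implies}\quad C_i\land C_j\ne\bot.
\end{equation}
Indeed, some history of length $\max(s_i,s_j)-1<t$ then lies below
$G_i\land G_j$, and it meets the demand $(p_i,\lambda_i,p_j,\lambda_j)$. Take a
shortest history meeting this demand, say of length $t'<t$. The demand is
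counted in $\rk(t)$ but not in $\rk(t')$, so $\rho(t')\le r$. The world which
the inductive hypothesis gives for this history therefore satisfies
$C_i\land C_j$.

Let $\Nb$ be the upward closure of $\{C_j\mid\lambda_j\text{ positive}\}$, with
$\top$ added if \Lg L has \ax N. Recall that $g\le\bigcirc_{\lambda_j}G_j$ for
all $j$. Hence $G_i\land G_j\neq\bot$ in each of the following cases:
\begin{itemize}
\item $\lambda_i$ is positive and $\lambda_j$ is negative;
\item \Lg L has \ax N, $i=j$ and $\lambda_j$ is negative;
\item \Lg L has \ax P, $i=j$ and $\lambda_j$ is positive;
\item \Lg L has \ax D, and both $\lambda_i$ and $\lambda_j$ are positive.
\end{itemize}
By \eqref{eq:pair}, the first two cases give $\neg C_j\notin\Nb$ for negative
$\lambda_j$, and the last two show that Lemma~\ref{lem:world} applies to $\Nb$.
Let $u$ be the resulting world, for a valuation that agrees with $g$ on $At$ and
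whose target extends $g$. Then $u$ certifies $\lambda_j$ at $(p_j,r+j)$, with
one proviso: if \Lg L has \ax T and $\lambda_j$ is positive, we also need
$u\Vdash C_j$.

We show by induction on $p$ that $h_{p,\rho(t)}(u)$ extends $g|e_p$, and that
$u$ certifies $\lambda_j$ at $(p,r+j)$ whenever $p_j=p$. We know that
$h_{p,0}(u)$ extends $g|e_{p-1}$, by the choice of $u$ if $p=1$ and by the
inductive hypothesis otherwise. If $t\le e_{p-1}$ we are done. If not, then
$h_{p,0}(u)=g|e_{p-1}$, so all of $h_{p,0}(u),\dots,h_{p,R}(u)$ are prefixes of
the target.

Consider the $j$ with $p_j=p$ in increasing order. The history $g|(s_j-1)$
commits only to some of $\lambda_1,\dots,\lambda_{j-1}$, and these are certified
at $(p,r+j-1)$. So $h_{p,r+j}(u)$ extends $g|(s_j-1)$. If \Lg L has \ax T and
$\lambda_j$ is positive, then $g\le\Box G_j\le G_j$, whence
$g|(s_j-1)\le G_j\le\lambda_j$ and $u\Vdash C_j$. The proviso is thus met, and
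$\lambda_j$ is certified at $(p,r+j)$. In the end $g|e_p$ is certified at
$(p,r+k)$, so $h_{p,r+k+1}(u)$ extends it. Since $r+k+1=\rho(t)$, this completes
the proof.
\end{proof}

\begin{theorem}[Small substitutions]\label{thm:small}
In a \ax C-free logic, every tuple of $k$ formulas is similar to a tuple
occurring in a tower of length $O(k^{10})$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:nonmon} we may assume that \Lg L is monotonic. By
Lemma~\ref{lem:onto}, every complete history is $h(u)$ for some $u$. By
Lemma~\ref{lem:truth}, $\hat A_1,\dots,\hat A_k$ is then similar to
$A_1,\dots,A_k$. List the formulas $[A_i]_{p,r}$ and $\neg[\neg A_i]_{p,r}$ for
$p\le\ell$ in the order of their stages, followed by the $\hat A_i$. This is a
tower of length $2k\ell(R+1)+k=O(k^{10})$.
\end{proof}

\section{Complexity for logics without axiom \ax C}\label{sec:compl}

A short tower may still involve very large Boolean combinations. We avoid
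writing them down by treating them as a strategy in a game.

\begin{definition}
Let $\Gamma/\Delta$ be a flat rule with parameters $\bar c$ and variables
$x_1,\dots,x_k$. A \emph{table} of length $n$ consists of a map
$\pi\colon\{1,\dots,k\}\to\{1,\dots,n\}$ and a non-empty set of at most
$4n^2+|\Delta|$ \emph{rows}. A row is a valuation of $\bar c$ followed by bits
$a_1,b_1,\dots,a_n,b_n$. Formulas of the rule are evaluated in a row by reading
$x_i$ as $a_{\pi(i)}$ and $\Box x_i$ as $b_{\pi(i)}$.

In the \emph{game} of the table, $\forall$ chooses values for $\bar c$. Then,
for $t=1,\dots,n$, $\exists$ chooses $a_t$ and $\forall$ chooses $b_t$. The move
$a_t$ is \emph{legal} if for each $s\le t$ some row has the chosen values of
$a_s$ and $a_t$. The move $b_t$ is legal if the conditions of
Lemma~\ref{lem:hist} hold up to $t$, where $B_s$ is read as the set of rows with
$a_s=1$. The first player to make an illegal move loses. If there is no illegal
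move, $\exists$ wins iff the play satisfies $\Gamma$.

The table is \emph{successful} if every row is a legal play all of whose
positions, including the initial one, are winning for $\exists$, and each member
of $\Delta$ is false in some row.
\end{definition}

\begin{lemma}\label{lem:game}
In a \ax C-free logic, a flat rule is refuted by a tuple occurring in a tower of
length $n$ iff it has a successful table of length $n$.
\end{lemma}

\begin{proof}
Suppose that $x_i\mapsto B_{\pi(i)}$ refutes the rule. Choose a world falsifying
each substituted conclusion. For all $s,t$, choose also a world for each pair of
values that $(B_s,B_t)$ can take. As rows, take the values of
$\bar c,B_1,\Box B_1,\dots,B_n,\Box B_n$ at these worlds. Fix a row, and give
the atoms outside $\bar c$ the values they have at its world. Let $\exists$
compute $a_t$ from the Boolean expression for $B_t$. By Lemma~\ref{lem:hist},
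the play describes a history as long as $\forall$ moves legally. So her moves
are legal, and a complete legal play satisfies $\Gamma$. The strategy is thus
winning, and the fixed row is one of its legal plays. Hence the table is
successful.

Conversely, take a successful table, and fresh variables whose valuations are
mapped onto its rows. Each world then \emph{names} a row. Let $\exists$ follow
the named row while the play agrees with it, and a fixed positional winning
strategy afterwards. After an illegal move of $\forall$ she plays $0$. Let $B_t$
express her move $a_t$ as a function of $\bar c$, the fresh variables and
$b_1,\dots,b_{t-1}$, with $\Box B_s$ in place of $b_s$. This defines a tower,
and every world determines a play.

We show by induction on $t$ that
\begin{itemize}
\item[(i)] at every world, the play up to $b_t$ is legal and winning for
$\exists$;
\item[(ii)] every row agrees up to $b_t$ with the play at some world naming it.
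\end{itemize}
Both statements hold after the choice of $\bar c$. If they hold for $t-1$, then
they hold up to $a_t$ by the choice of the strategy. Hence, for $r,s\le t$, the
pairs of values that $(B_r,B_s)$ can take are exactly those occurring in the
rows. By Lemma~\ref{lem:hist}, a move $b_t$ is then legal iff it extends the
history played so far to a history. This gives (i) and (ii) for $t$. For $t=n$
we conclude that $x_i\mapsto B_{\pi(i)}$ refutes the rule.
\end{proof}

\begin{theorem}\label{thm:pspace}
In every \ax C-free logic, admissibility and unification with parameters are
\textsf{PSPACE}-complete.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:small} and Lemma~\ref{lem:game}, a flat rule is inadmissible
iff it has a successful table of polynomial length. We can guess the table and
solve its game, from each position of each row, in polynomial space. The upper
bound follows from Savitch's theorem.

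For the lower bound we reduce the truth of a quantified Boolean formula
$\forall y_1\exists x_1\dots\forall y_n\exists x_n\,\psi$ to unification. As in
Baader's proof for free function symbols~\cite{Baader}, the order of the
quantifiers is enforced by nesting. Take consistent, pairwise incompatible
conjunctions of parameter literals $r$ and $r_{j,i}$, for $0\le i<j\le n$. Put
\[
J_j=\neg r_{j,0}\land\bigwedge_{1\le i<j}\bigl(r_{j,i}\to\Box(r\to x_i)\bigr),
\qquad
\varphi=r\to\psi[\Box J_1/y_1,\dots,\Box J_n/y_n].
\]
If the quantified formula is true, with Skolem functions $f_i$, then the
recursion $\sigma x_i=f_i(\Box\sigma J_1,\dots,\Box\sigma J_i)$ defines a
unifier of $\varphi$.

Conversely, let $\sigma$ unify $\varphi$. Write $X_i$ for $r\to\sigma x_i$ and
$J_j$ for $\sigma J_j$. We claim that $\dep(X_i)\le\dep(J_j)$ for $i<j$. This is
clear if $X_i=\top$. Otherwise apply Lemma~\ref{lem:world} to
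$\{B\mid B\ge X_i\}$ and to $\{B\mid B>X_i\}$, with one valuation satisfying
$r_{j,i}$. This is possible since $\bot\neq r_{j,i}\le X_i\ne\top$. The two
worlds agree up to depth $\dep(X_i)$, but only the first satisfies $\Box X_i$,
and so only the first satisfies $J_j$. The claim follows.

The $J_j$ all lie above $r$ and differ from $\top$. They are pairwise
incomparable, since $r_{j,0}\le J_{j'}\land\neg J_j$ for $j'\neq j$. For
$\bar b\in\{0,1\}^n$, apply Lemma~\ref{lem:world} to
\[
\{B\mid B>J_j\text{ for some }j\}\cup\{J_j\mid b_j=1\},
\]
with a fixed valuation satisfying $r$. At the resulting world, $\Box J_j$ has
the value $b_j$, and $\sigma x_i$ has the same value as $X_i$. By the claim and
the last part of Lemma~\ref{lem:world}, this value depends only on
$b_1,\dots,b_i$. Since $\sigma\varphi$ holds at all these worlds, we have found
Skolem functions for $\psi$.
\end{proof}

\section{Logics with axiom \ax C}\label{sec:C}

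\subsection*{Unification}

\begin{theorem}\label{thm:unifEC}
Unification with parameters is decidable in \Lg{EC} and in \Lg{ECN}.
\end{theorem}

\begin{proof}
Let $x_i\mapsto A_i$, for $i\le k$, unify a flat formula $\varphi$. Replacing
other atoms by $\bot$, we may assume that the only atoms of the $A_i$ are the
parameters of $\varphi$. Let $\mathcal S\subseteq\A$ consist of the conjunctions
of subsets of $\{A_1,\dots,A_k\}$, including $\top$. Define a translation $*$
which fixes atoms and commutes with Boolean connectives, with
$(\Box B)^*=\Box B^*$ if $B\in\mathcal S$ and $(\Box B)^*=\bot$ otherwise.

This translation preserves \ax N and applications of \ax{RE}. As $\mathcal S$ is
closed under conjunction, it takes each instance of \ax C to another instance or
to a tautology. So it preserves theorems, and $x_i\mapsto A_i^*$ unifies
$\varphi$. As in Proposition~\ref{prop:nonmon}, the $A_i^*$ occur in a tower of
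length at most $2^k$, now over the parameters of $\varphi$. Such a tower is
specified by at most $2^k$ Boolean functions of bounded arity. We can try all of
them, because the logic is decidable~\cite{Vardi,DLOP}.
\end{proof}

For the two remaining logics we use Pawlowski's result
\cite[Theorem~3.13]{Paw}: unifiability of parameter-free formulas in \Lg K is
undecidable.

\begin{proposition}\label{prop:MC}
Unification without parameters is undecidable in \Lg{MC}.
\end{proposition}

\begin{proof}
Let $A^\circ$ result from $A$ by recursively replacing $\Box B$ with
$\Box\top\to\Box B^\circ$. In \Lg{MC} this modality satisfies \ax{RE}, \ax M,
\ax C and \ax N. So if $\sigma$ unifies $A$ in \Lg K, then
$x\mapsto(\sigma x)^\circ$ unifies $A^\circ$ in \Lg{MC}. Conversely, a unifier
of $A^\circ$ in \Lg{MC} unifies $A$ in \Lg K, where $A$ and $A^\circ$ are
equivalent.
\end{proof}

\subsection*{An undecidable scheduling problem}

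The translation of Theorem~\ref{thm:unifEC} can make an unprovable formula
provable, so it does not decide admissibility. To show that nothing does, we
start from a problem about the order of events.

\begin{definition}
A \emph{scheduling problem} consists of a finite directed graph on a set $Q$ of
\emph{letters}, a finite non-empty set $\mathcal E$ of \emph{events}, and
finitely many \emph{clauses}. There are distinct letters $\mathit{in}$ and
$\mathit{out}$, and the latter has no outgoing edge. A clause is a pair of
letters $(q,q')$ with an expression
\begin{equation}\label{eq:clause}
t_{m+i}(E)<t_{n+j'}(F')\quad\text{or}\quad t_{n+i'}(E')<t_{m+j}(F),
\end{equation}
where $i,j,i',j'\in\{1,2\}$, $E,E'\in\mathcal E$ and
$F,F'\in\mathcal E\cup\{\top\}$. We require that on every path
$q_0\dots q_\ell$ from $\mathit{in}$ to $\mathit{out}$, and for every clause,
$q_m\in\{q,q'\}$ implies $m+2<\ell$, and that $q_m=q$ and $q_n=q'$ imply
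$|m-n|>3$.

A \emph{solution} is such a path with positive integers $t_n(E)$, for $n\le\ell$
and $E\in\mathcal E$, such that each clause holds for all $m,n$ with $q_m=q$ and
$q_n=q'$. Here $t_n(\top)=0$.
\end{definition}

\begin{lemma}\label{lem:sched}
It is undecidable whether a scheduling problem has a solution.
\end{lemma}

\begin{proof}
We use two-counter machines in which each transition tests both counters for
being zero or positive, and then adds $-1$, $0$ or $1$ to each, never
decrementing after a zero test. It is undecidable whether such a machine has a
non-empty halting run from zero counters~\cite{Minsky}. Given a machine, take
the graph whose paths from $\mathit{in}$ to $\mathit{out}$ are the words
\[
\mathit{in}\ \mathit{mid}^{K-2}\ \mathit{top}\ \#_1\#_2\#_3\
\delta_1\dots\delta_s\ \#_4\#_5\ \mathit{out}\qquad(K\ge2,\ s\ge1).
\]
Here $\delta_1,\dots,\delta_s$ are consecutive transitions leading from the
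initial to the halting state, and $\delta_1$ has two zero tests. The events are
$E,F_1,F_2$. Each clause will have
$q\in\{\mathit{in},\mathit{mid},\mathit{top}\}$ and a transition as $q'$, so the
requirement on distances is met.

For a counter $c\in\{1,2\}$, abbreviate $a=t_{m+1}(E)$, $a'=t_{m+2}(E)$,
$r=t_{n+1}(F_c)$ and $r'=t_{n+2}(F_c)$. Write $(x,y)\sim(x',y')$ for the two
clauses ``$x'<y'$ or $y<x$'' and ``$x<y$ or $y'<x'$''. They ensure that $x<y$
implies $x'<y'$, and that $y<x$ implies $y'<x'$. A single inequality is also a
clause, since $\top$ can be used to falsify the other disjunct. For each
transition $q'$ and each counter $c$ we impose:
\begin{itemize}
\item $a<r$ for $q=\mathit{in}$, and $r'<a'$ for $q=\mathit{top}$;
\item for a zero test, $r<a$ for $q\in\{\mathit{mid},\mathit{top}\}$;
\item for a positive test, $a'<r$ for $q=\mathit{in}$;
\item for all three letters $q$: $(a,r)\sim(a',r')$ for an increment,
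$(a',r)\sim(a,r')$ for a decrement, and otherwise both $(a,r)\sim(a,r')$ and
$(a',r)\sim(a',r')$.
\end{itemize}

Put $a_m=t_{m+1}(E)$ for $0\le m\le K$. Given a halting run, choose $K$ larger
than all its counter values, let $a_m=2m+1$, and let $r$ and $r'$ represent the
values before and after each transition, coding $v$ by $2v+2$. With the other
times chosen arbitrarily, this is a solution.

Conversely, take a solution. We show that $\delta_1,\dots,\delta_s$ is a run,
and that before each transition the value $v$ of counter $c$ satisfies $v<K$ and
$a_v<r<a_{v+1}$. This holds for $\delta_1$ by the first two items. Suppose that
it holds before some transition. The clauses for the tests then exclude a zero
test if $v>0$ and a positive test if $v=0$. After an increment we have
$a_{v+1}<r'<a_K$, so $v+1<K$, and then also $r'<a_{v+2}$. After a decrement we
have $a_{v-1}<r'<a_v$, and otherwise $a_v<r'<a_{v+1}$. Since $r'$ is the $r$ of
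the next transition, the invariant is preserved.
\end{proof}

\subsection*{From schedules to substitutions}

From now on \Lg L is \Lg{EC} or \Lg{ECN}, and a scheduling problem is fixed. We
define a rule without parameters. Its variables \emph{of the first kind} are
$H$, the $S_q$ for $q\in Q$, and $E^0,E^1,E^2$ for each event $E$. For each
clause and each of the four pairs of signs $\varepsilon,\varepsilon'$, where a
sign is $\neg$ or empty, there are six further variables $X^l$ and $X'^{\,l}$,
for $l=0,1,2$. We omit the superscript $0$. Put
\[
\coin(\mathcal X)=\Box\neg\bigwedge_{A\in\mathcal X}\Box A,\qquad
O=\bigvee_{q\ne\mathit{out}}S_q,\qquad
\Theta=\bigwedge_{q\in Q}(\Box S_q\lor\Box\neg S_q).
\]
Let $Y$ be $\coin$ of the variables of the first kind, and let $Z$ be $\coin$ of
all the variables together with $Y$. For a clause \eqref{eq:clause} and signs
$\varepsilon,\varepsilon'$, put
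\[
P=S_q\land\varepsilon E^i,\qquad V=X^j,\qquad
P'=S_{q'}\land\varepsilon'E'^{\,i'},\qquad V'=X'^{\,j'}.
\]
We call $(X,F,P',V')$ and $(X',F',P,V)$ \emph{gadgets}. Everything we state for
the first applies to the second, with primed and unprimed symbols exchanged.

\begin{definition}\label{def:rule}
The \emph{rule of the problem} has the conclusion
$\neg(H\land S_{\mathit{in}})$ and the following premisses.
\begin{itemize}
\item[(R1)] $S_{\mathit{out}}\leftrightarrow\Box\bot$; $\neg(S_q\land S_{q'})$
for $q\ne q'$; $H\to E$ and $E\to\Theta$ for $E\in\mathcal E$.
\item[(R2)] $U\land\Box(Y\land\neg U')\to\Box\bot$, where either $U=U'=H$, or
$U=S_q$ and $U'$ is the disjunction of the $S_{q'}$ for the successors $q'$
of~$q$.
\item[(R3)] $O\land\Box A^l\to A^{l+1}$ and
$O\land\Box\neg A^l\to\neg A^{l+1}$, where $l\in\{0,1\}$ and $A$ is an event or
one of the variables $X,X'$.
\item[(R4)] $O\land F\land\Box J\to X$ for each gadget, where
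$J=(P'\land V')\lor(\neg P'\land Y)$.
\item[(R5)] $O\land F\land X\land\Box(\neg P'\land Z)\to
\Box(\neg P'\land Y\land Z)$ for each gadget.
\end{itemize}
\end{definition}

Intuitively, (R1) and (R2) produce a path of worlds, and the time of an event is
the modal depth needed to establish it. By (R3), a world has to wait for its
successor. By (R4) and (R5), $X$ has to wait for $V'$ at all worlds where $P'$
holds but is not established before $F$. If a clause fails, then $X$ and $X'$
wait for each other.

\begin{proposition}\label{prop:compl}
If the problem has a solution, then its rule is not admissible.
\end{proposition}

\begin{proof}
Take a solution with path $q_0\dots q_\ell$. Put $W_\ell=\Box\bot$, and
$W_n=\neg\Box\bot\land\Box W_{n+1}$ for $n<\ell$. By \ax C and downward
induction, the $W_n$ are pairwise incompatible. We substitute for each variable
$A$ a disjunction $\bigvee_{n\le\ell}A_n$ with $A_n\le W_n$, and we suppress the
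substitution in the notation. Let $(S_q)_n$ be $W_n$ if $q_n=q$, and $\bot$
otherwise. For $A$ and $l$ as in (R3), let
\[
A^{l+1}_n=W_n\land\Box A^l_{n+1}\quad(n<\ell),\qquad A^{l+1}_\ell=\bot.
\]
Thus, if $q_n=q'$, then $W_n\land P'$ is determined by $E'_{n+i'}$, and
$W_n\land V'$ by $X'_{n+j'}$.

Let $\gamma=(X,F,P',V')$ be a gadget and let $k<\ell$. Call an $n$ with $q_n=q'$
\emph{early} for $(\gamma,k)$ if $n\ne k+1$ and $t_{n+i'}(E')<t_k(F)$, and
\emph{late} otherwise. For events $F$ and $k<\ell$ define
\[
B_{\gamma,k}=\neg\bigvee_{n\text{ early}}(W_n\land P'),\qquad
F_k=W_k\land\Theta\land\bigwedge_\gamma\Box B_{\gamma,k},\qquad
F_\ell=W_\ell\land\Theta,
\]
where the conjunction is over the gadgets with second entry $F$. This is a
legitimate recursion on $t_k(F)$. For a gadget with second entry $\top$, nothing
is early and $B_{\gamma,k}=\top$. Put $H_\ell=\bigwedge_EE_\ell$ and
$H_n=\bigwedge_EE_n\land\Box H_{n+1}$ for $n<\ell$. Now $Y$ is determined.
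Finally, for each gadget $\gamma$ put $X_\ell=\bot$ and, for $k<\ell$,
\[
X_k=W_k\land\Box G_{\gamma,k},\qquad
G_{\gamma,k}=(\neg P'\land Y)\lor\bigvee_{n\text{ late}}(W_n\land P'\land V').
\]

We check that this last definition is not circular. A cycle would give a cyclic
sequence $m_1,n_1,m_2,n_2,\dots$ of occurrences of $q$ and $q'$ such that
$X_{m_r+j}$ depends on $X'_{n_r+j'}$, which depends on $X_{m_{r+1}+j}$.
Occurrences of $q$ and $q'$ are more than three places apart, so the case
$n=k+1$ does not arise here. Therefore
\[
t_{n_r+i'}(E')\ge t_{m_r+j}(F)\quad\text{and}\quad
t_{m_{r+1}+i}(E)\ge t_{n_r+j'}(F')\quad\text{for all }r.
\]
Choose $r$ with $t_{m_r+i}(E)$ maximal. Then $m_r,n_r$ violate
\eqref{eq:clause}, a contradiction.

Premisses (R1) hold by construction. For (R2), note that
$W_n\land U\le\Box B$ for some $B\le U'$ when $n<\ell$, while $W_\ell=\Box\bot$.
Then apply \ax C. Next, $O=\bigvee_{n<\ell}W_n$. For $n<\ell$, axiom \ax C gives
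$W_n\land\Box A^l\le\Box A^l_{n+1}$ and
$\Box\neg A^l\land\Box A^l_{n+1}\le\Box\bot$, which proves (R3). We have
$B_{\gamma,k}\land J=G_{\gamma,k}$, so
$W_k\land F\land\Box J\le\Box G_{\gamma,k}$, which proves (R4). We also have
$G_{\gamma,k}\land\neg P'=\neg P'\land Y$, which proves (R5) by \ax C.

All theorems of \Lg L are valid in the Kripke frame $0\to1\to\dots\to\ell$.
There $W_n$ holds exactly at $n$, $\Theta$ holds everywhere, and $B_{\gamma,k}$
holds at $k+1$. So $E_n$ and $H_n$ hold at $n$, and $H\land S_{\mathit{in}}$
holds at $0$. Hence the conclusion is not provable.
\end{proof}

\subsection*{From substitutions to schedules}

Write $u\equiv_dv$ if the worlds $u,v$ agree on $\A_d$. Let $\tau(v,A)$ be the
least $d$ such that all $u\equiv_dv$ agree with $v$ on $A$. In other words,
$\tau(v,A)$ is the first depth at which the best lower and upper approximations
of $A$ coincide at $v$. Clearly $\tau(v,A)\le\dep(A)$, and
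\begin{equation}\label{eq:tau}
\text{if }v\Vdash B,\ B\in\A_d\text{ and }\tau(v,A)>d,\text{ then }
B\land A\notin\A_d.
\end{equation}
Put $\Nb_d(v)=\{B\in\A_{d-1}\mid v\Vdash\Box B\}$ and
$\Nb^\top_d(v)=\Nb_d(v)\cup\{\top\}$. Let $v[d]$ and $v[d;A]$ be the worlds
which Lemma~\ref{lem:world} gives for the valuation of $v$ and the respective
sets
\[
\Nb_d(v)\qquad\text{and}\qquad
\Nb_d(v)\cup\{B\land A\mid B\in\Nb^\top_d(v)\},
\]
with $\top$ added if \Lg L has \ax N. Then $v[d]\equiv_dv$ and
$v[d;A]\Vdash\Box A$. Moreover $v[d;A]\equiv_dv$, provided that each of these
conjunctions $B\land A$ lies outside $\A_{d-1}$ or inside $\Nb_d(v)$.

\begin{lemma}\label{lem:coin}
Let $\mathcal X\subseteq\A$ be finite, with maximal depth $d\ge1$, and let
$I=\coin(\mathcal X)$. For $B,B'\in\A_d$: if $B\ne\bot$ then
$B\land I\notin\A_d$, and if $B\land I=B'\land I$ then $B=B'$.
\end{lemma}

\begin{proof}
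Let $K=\bigwedge_{A\in\mathcal X}\Box A$. Some member of $\mathcal X$ is outside
$\A_{d-1}$, so every $v[d]$ falsifies $K$. Hence $\bot$ is the only element of
$\A_d$ below $K$. Taking $\Nb=\A$ in Lemma~\ref{lem:world} shows that
$K\neq\bot$. Therefore $\neg K\notin\A_d$, and $v[d]\nVdash I$.

If $B\in\Nb^\top_d(v)$ and $B\land\neg K\in\A_{d-1}$, then $B\land K\in\A_d$, so
$B\land K=\bot$. In that case $B\ne\top$ and $B\land\neg K=B\in\Nb_d(v)$. Thus
$v[d;\neg K]\equiv_dv$, and this world satisfies $I$. We conclude that
$\tau(v,I)>d$ for all $v$. The first claim now follows from \eqref{eq:tau}, and
the second by applying the first to the symmetric difference of $B$ and $B'$.
\end{proof}

Fix a substitution refuting the rule of Definition~\ref{def:rule}, and again
suppress it in the notation. Let $d_0$ be the maximal depth of the $S_q$. Let
$d_1$ be that of the variables of the first kind, and $d_2$ that of all
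variables and $Y$. Since $S_{\mathit{out}}=\Box\bot$ has depth $1$, we have
$1\le d_0\le d_1\le d_2$. Lemma~\ref{lem:coin} applies to $Y$ with $d_1$, and to
$Z$ with $d_2$.

Suppose that $v\Vdash E$ for an event $E$, and let $d=\tau(v,E)$. Then
$v[d]\Vdash\Theta$ by (R1), so for each $q$ one of $S_q$, $\neg S_q$ lies in
$\A_{d-1}\cup\{\top\}$. Hence
\begin{equation}\label{eq:late}
v\Vdash E\quad\text{implies}\quad\tau(v,E)\ge d_0.
\end{equation}
In particular $E\neq\top$, and so $H\ne\top$.

\begin{lemma}\label{lem:path}
There are a path $q_0\dots q_\ell$ from $\mathit{in}$ to $\mathit{out}$ and
worlds $v_n\Vdash H\land S_{q_n}$ such that, for $n<\ell$, $v_n\Vdash\Box B$
implies $v_{n+1}\Vdash B$.
\end{lemma}

\begin{proof}
As the conclusion is not provable, some $v_0$ satisfies
$H\land S_{\mathit{in}}$. Suppose that $v_n$ is given and
$q_n\ne\mathit{out}$. The set $\{B\mid v_n\Vdash\Box B\}$ is closed under
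conjunction and omits $\bot$ by (R1). So some world $v_{n+1}$ satisfies all its
members.

Take a premiss (R2) with $v_n\Vdash U$, and let $d=\tau(v_n,U)\le d_1$. We claim
that $B\le U'$ for some $B\in\Nb^\top_d(v_n)$. Otherwise
$B\land\neg U'\land Y\notin\A_{d_1}$ for all such $B$, by Lemma~\ref{lem:coin}.
Then $v_n[d;Y\land\neg U']\equiv_dv_n$, and this world satisfies $U$ and
$\Box(Y\land\neg U')$ but not $\Box\bot$, against (R2).

It follows that $v_{n+1}\Vdash U'$. So $v_{n+1}\Vdash H\land S_{q_{n+1}}$ for a
successor $q_{n+1}$ of $q_n$. For $U=U'=H$ we have $B\ne\top$, hence
$B\in\A_{d-1}$ and $\tau(v_{n+1},H)<\tau(v_n,H)$. The construction must
therefore reach $\mathit{out}$.
\end{proof}

Fix these worlds, and put $w_n=v_n[d_0]$.

\begin{lemma}\label{lem:obs}
Let $A$ be as in (R3), let $l\in\{1,2\}$ and let $n+l\le\ell$. If
$u\equiv_{d_0}v_{n+l}$ and $\tau(u,A)\ge d_0$, then $\tau(w_n,A^l)>\tau(u,A)$.
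\end{lemma}

\begin{proof}
First let $l=1$, and put $d=\tau(u,A)$. Each member $B$ of
$\Nb^\top_d(w_n)=\Nb^\top_{d_0}(v_n)$ lies in $\A_{d_0-1}$ and holds at
$v_{n+1}$, hence also at $u$. By \eqref{eq:tau}, neither $B\land A$ nor
$B\land\neg A$ is in $\A_{d-1}$. So $w_n[d;A]$ and $w_n[d;\neg A]$ agree with
$w_n$ on $\A_d$, and both satisfy $O$. By (R3) they disagree on $A^1$, whence
$\tau(w_n,A^1)>d$. For $l=2$, we first obtain $\tau(w_{n+1},A^1)>\tau(u,A)$, and
then repeat the argument with $w_{n+1}$ and $A^1$ in place of $u$ and $A$.
\end{proof}

\begin{lemma}\label{lem:gadget}
Let $(X,F,P',V')$ be a gadget, let $k<\ell$ and $v_{k+1}\nVdash P'$, and put
$d=\max(d_0,\tau(v_k,F))$. There is a world $u\equiv_{d_0}v_k$ with
$\tau(u,X)\ge d_0$ such that, for every world $w$,
\[
w\Vdash P'\text{ and }\tau(w,P')\ge d\quad\text{imply}\quad
\tau(w,V')<\tau(u,X).
\]
\end{lemma}

\begin{proof}
Note that $d\le d_1$. Each $B\in\Nb^\top_d(v_k)$ holds at $v_{k+1}$, so
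$B\land\neg P'$ is a non-zero element of $\A_{d_1}$. By Lemma~\ref{lem:coin},
$B\land J\land\neg P'=B\land\neg P'\land Y$ is not in $\A_{d_1}$, and hence
neither is $B\land J$. So the world $u=v_k[d;J]$ satisfies $u\equiv_dv_k$. Thus
$u\Vdash O\land F\land\Box J$, and $u\Vdash X$ by (R4).

Let $e=\max(d,\tau(u,X))\le d_2$. Each $G\in\Nb^\top_e(u)$ is $B$ or $B\land J$
for some $B$ as above, so $G\land\neg P'$ is a non-zero element of $\A_{d_2}$.
By Lemma~\ref{lem:coin}, $G\land\neg P'\land Z\notin\A_{d_2}$. Hence
$u[e;\neg P'\land Z]\equiv_eu$. This world satisfies the antecedent of (R5), and
so it satisfies $\Box(\neg P'\land Y\land Z)$. Now
$\neg P'\land Y\land Z\notin\A_{d_2}$ by Lemma~\ref{lem:coin}, so this element
must be $G\land\neg P'\land Z$ for some $G\in\Nb^\top_e(u)$. Cancelling $Z$ by
the same lemma, we get
\[
G\land\neg P'=Y\land\neg P'.
\]
Therefore $G\notin\A_{d_1}$. It follows that $G=B\land J$ for some
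$B\in\Nb^\top_d(v_k)$, that $G\in\A_{e-1}$, and that $e-1>d_1$. In particular
$e=\tau(u,X)\ge d_0$. The displayed equation now reads
$B\land\neg P'\land Y=\neg P'\land Y$, and cancelling $Y$ gives $\neg P'\le B$.

Let $w\Vdash P'$ and $\tau(w,P')\ge d$. Some $w'\equiv_{d-1}w$ satisfies
$\neg P'$, and hence $B$. As $B\in\A_{d-1}$, also $w\Vdash B$. Every
$w''\equiv_{e-1}w$ then satisfies $B\land P'$, so $V'$ and $G$ have the same
value at $w''$. Since $G\in\A_{e-1}$, we conclude that $\tau(w,V')<e$.
\end{proof}

\begin{theorem}\label{thm:undec}
Admissibility is undecidable in \Lg{EC} and in \Lg{ECN}, already for rules with
one conclusion and no parameters.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sched} and Proposition~\ref{prop:compl}, it suffices to obtain
a solution from the refuting substitution fixed above. Take the path of
Lemma~\ref{lem:path} and put $t_n(E)=\tau(v_n,E)$. By \eqref{eq:late}, this is
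at least $d_0\ge1$ for each event $E$.

Suppose that a clause \eqref{eq:clause} fails for some $m,n$ with $q_m=q$ and
$q_n=q'$. Choose the signs $\varepsilon,\varepsilon'$ so that $w_m\Vdash P$ and
$w_n\Vdash P'$, and put $k=m+j$. The requirement on distances gives $k<\ell$ and
$q_{k+1}\ne q'$, whence $v_{k+1}\nVdash P'$. Since $w_n\Vdash P'$,
Lemma~\ref{lem:obs} and the failure of the clause yield
\[
\tau(w_n,P')\ \ge\ \tau(w_n,E'^{\,i'})\ >\ t_{n+i'}(E')\ \ge\ \max(d_0,t_k(F)).
\]
Let $u$ be the world given by Lemma~\ref{lem:gadget}. By that lemma and
Lemma~\ref{lem:obs},
\[
\tau(w_n,V')<\tau(u,X)<\tau(w_m,V).
\]
The second gadget gives $\tau(w_m,V)<\tau(w_n,V')$ in the same way, a
contradiction.
\end{proof}

Theorems~\ref{thm:pspace}, \ref{thm:unifEC} and \ref{thm:undec}, with
Proposition~\ref{prop:MC} and Pawlowski's theorem, cover all eight logics.

\begin{corollary}[Classification]
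Let \Lg L be a logic of the classical cube. With or without parameters,
admissibility in \Lg L is decidable iff \Lg L lacks \ax C, and unification in
\Lg L is decidable iff \Lg L lacks \ax M or lacks \ax C.
\end{corollary}

\section{Discussion and conclusions}\label{sec:disc}

We have classified the logics of the classical cube by the decidability of
admissibility and of unification. For derivability, axiom \ax C separates the
\textsf{coNP} procedures from the \textsf{PSPACE} ones~\cite{Vardi,DLOP}. For
admissibility, the same axiom separates \textsf{PSPACE} from undecidability.
Without \ax C, the constraints between boxed formulas involve at most two of
them at a time. This is what allows lower and upper approximations to replace
all auxiliary boxes, and what keeps the number of demands polynomial.

Our undecidability proof necessarily differs from those of~\cite{WZ,Paw}. Those
reductions end in a unification problem, and by Theorem~\ref{thm:unifEC} no such
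reduction exists for \Lg{EC} or \Lg{ECN}. In our rule it is the single
unprovable conclusion that forces a substitution to contain a whole computation.

Several questions remain. The lower bound of Theorem~\ref{thm:pspace} uses
parameters, so we have not determined the exact complexity of the parameter-free
problems. Nor have we determined that of unification in \Lg{EC} and \Lg{ECN}. We
have not treated the extensions of these two logics by \ax P, \ax D or \ax T, or
the deontic rules $RD_n^+$ of~\cite{DLOP}. For $n\ge3$ the latter constrain more
than two boxes at once without yielding \ax C, so neither of our arguments
applies to them as it stands.

\begin{thebibliography}{99}

\bibitem{Baader} F.~Baader. On the complexity of Boolean unification.
\emph{Information Processing Letters}, 67(4):215--220, 1998.

\bibitem{BT} P.~Balbiani and T.~Tinchev. Unification in modal logic
$\mathit{Alt}_1$. In \emph{Advances in Modal Logic 11}, pages 117--134, 2016.

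\bibitem{BJS} A.~Boudet, J.-P.~Jouannaud, and M.~Schmidt-Schau\ss. Unification
in free extensions of Boolean rings and Abelian groups. In \emph{LICS 1988},
pages 121--130, 1988.

\bibitem{Chagrov} A.~V.~Chagrov. A decidable modal logic with the undecidable
admissibility problem for inference rules. \emph{Algebra and Logic}, 31, 1992.

\bibitem{Chellas} B.~F.~Chellas. \emph{Modal Logic: An Introduction}. Cambridge
University Press, 1980.

\bibitem{DLOP} T.~Dalmonte, B.~Lellmann, N.~Olivetti, and E.~Pimentel.
Hypersequent calculi for non-normal modal and deontic logics: Countermodels and
optimal complexity. \emph{Journal of Logic and Computation}, 31(1), 2021.
Preprint on arXiv, June 2020.

\bibitem{DON} T.~Dalmonte, N.~Olivetti, and S.~Negri. Non-normal modal logics:
Bi-neighbourhood semantics and its labelled calculi. In \emph{Advances in Modal
Logic 12}, 2018.

\bibitem{Ghilardi} S.~Ghilardi. Best solving modal equations. \emph{Annals of
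Pure and Applied Logic}, 102(3):183--198, 2000.

\bibitem{vanGool} S.~van Gool. Unification for temporal logic via duality and
automata. Abstract, \emph{TACL 2024}, 2024.

\bibitem{Jer07} E.~Je\v r\'abek. Complexity of admissible rules. \emph{Archive
for Mathematical Logic}, 46:73--92, 2007.

\bibitem{Jer15} E.~Je\v r\'abek. Blending margins: The modal logic K has nullary
unification type. \emph{Journal of Logic and Computation}, 25(5):1231--1240,
2015.

\bibitem{Minsky} M.~L.~Minsky. \emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Paw} P.~Pawlowski. Unification for modal logic K is undecidable. A
short note. arXiv:2612.01898, 2026.

\bibitem{Rybakov} V.~V.~Rybakov. \emph{Admissibility of Logical Inference
Rules}. Elsevier, 1997.

\bibitem{SP} L.~Schr\"oder and D.~Pattinson. PSPACE bounds for rank-1 modal
logics. \emph{ACM Transactions on Computational Logic}, 10(2), 2009.

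\bibitem{Vardi} M.~Y.~Vardi. On the complexity of epistemic reasoning. In
\emph{LICS 1989}, pages 243--252, 1989.

\bibitem{WZ} F.~Wolter and M.~Zakharyaschev. Undecidability of the unification
and admissibility problems for modal and description logics. \emph{ACM
Transactions on Computational Logic}, 9(4), 2008.

\end{thebibliography}
\end{document}
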